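\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[hscale=0.7,vscale=0.75,centering]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\cd}{cd}

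\begin{document}

\title{Grothendieck--Lefschetz via flat line bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of de Fernex and Lau on Picard groups of smooth
subvarieties with complement of small cohomological dimension.
All its assertions are read off from one Lefschetz theorem for local systems,
which is proved directly from Serre duality and the Poincar\'e lemma.
\end{abstract}

\maketitle

\section{Introduction}

Since the work of Hartshorne \cite{Har70}, the positivity of a subvariety $Y$ of a projective
variety $X$ has been studied through the cohomological dimension $\cd(X \setminus Y)$,
the largest degree in which a coherent algebraic sheaf on $X \setminus Y$ has nonzero cohomology.
For instance, if $X$ and $Y$ are smooth and $Y$ is ample of codimension $r$ in the sense of Ottem,
then this number is $r-1$ \cite[Theorem~5.4]{Ott12}.
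A bound on it gives a Lefschetz theorem with rational coefficients, but in general not with
integral ones. De Fernex and Lau showed that it nevertheless controls the Picard group.
The purpose of this note is to give a simpler proof of their result.

\begin{introtheorem}[\cite{dFL19}; cf.\ Theorem~\ref{th:main}]
\label{th:intro}
Over an algebraically closed field of characteristic zero, let $Y$ be a smooth closed
subvariety of a smooth projective variety $X$ of dimension $n$.
\begin{enumerate}
\item
If $\cd(X \setminus Y) \le n-3$, then restriction embeds $\Pic(X)$ in $\Pic(Y)$
and maps $\Pic^0(X)$ isomorphically onto $\Pic^0(Y)$.
\item
If $\cd(X \setminus Y) \le n-4$, then the image of $\Pic(X)$ has finite index in $\Pic(Y)$.
\end{enumerate}
\end{introtheorem}

The delicate point is injectivity. The proof in \cite{dFL19}, which is the only one we know of
in the literature, has two stages. The kernel is shown to be finite by comparing exponential sequences
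and using the rational Lefschetz theorem of \cite[Section~5]{Ott12}, which in turn rests on
the algebraic de Rham theorem for the open variety $X \setminus Y$.
It is shown to be torsion-free by means of cyclic covers, a connectedness theorem,
and the results of Hironaka--Matsumura \cite{HM68} and B\u adescu--Schneider \cite{BS02}
on formal rational functions.

Our observation is that the second stage becomes unnecessary once the Lefschetz theorem is allowed
coefficients in a local system, and that this generality costs nothing in its proof.
Suppose that a line bundle $\cL$ on $X$ is trivial on $Y$.
The Lefschetz theorem in degree $2$ shows that $\cL$ has a flat metric.
A trivialization along $Y$ is then flat by the maximum principle,
and the Lefschetz theorem in degree $0$ extends it to $X$.
Thus torsion in the kernel never has to be discussed, and no covers or formal rational functions appear.
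The other assertions are immediate from degrees $1$ and $2$.

We prove the Lefschetz theorem as well, without the algebraic de Rham theorem
or resolution of singularities.
The tools are Serre duality, the formula \eqref{eq:Ext} below, GAGA \cite{Ser56},
and basic Hodge theory as in \cite{GH78}.
The reduction to the complex numbers is the routine one, also made in \cite{dFL19}.

\section{Cohomological dimension of the complement and local systems}

In this section the ground field is $\CC$. A local system is a locally constant sheaf of
finite-dimensional complex vector spaces in the classical topology.

For constant coefficients, the next statement goes back to Hartshorne \cite[Chapter~III]{Har70};
see also \cite{Ogu73} and \cite[Section~5]{Ott12}.
We do not regard the general case as new, since it follows by Ottem's argument from
Deligne's comparison theorem \cite[II.6.2]{Del70}.
The direct proof below adapts the method of Hartshorne and of Herrera--Lieberman \cite{HL71},
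who combine duality with de Rham complexes of infinitesimal neighborhoods.

Recall that if $\cI$ is the ideal sheaf of a closed subscheme $Y$ of a Noetherian scheme $X$
and $\cF$ is coherent, then
\begin{equation}
\label{eq:Ext}
\varinjlim_m \Ext^j(\cI^m,\cF) \cong H^j(X \setminus Y,\cF).
\end{equation}
By the five lemma, this is a restatement of the usual description
$H^j_Y(X,\cF) \cong \varinjlim_m \Ext^j(\cO_X/\cI^m,\cF)$
of local cohomology \cite[Theorem~2.8]{Gro67}.

\begin{proposition}
\label{prop:Lef}
Let $Y$ be a smooth closed subvariety of a smooth complex projective variety $X$ of dimension $n$,
and let $V$ be a local system on $X$. If $\cd(X \setminus Y) < n-s$, then
\[
H^i(X,V) \to H^i(Y,V|_Y)
\]
is bijective for $i < s$ and injective for $i = s$.
\end{proposition}

\begin{proof}
Let $V'$ be the kernel of the surjection $V \to V|_Y$.
It suffices to show that $H^i(X,V') = 0$ for $i \le s$.

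Let $\cI$ be the ideal sheaf of $Y$. For $m > n$, the holomorphic de Rham complex of $V$,
with differential $d \otimes 1$, has the subcomplex
\[
\cK_m^\bullet = \big(\cI^m \to \cI^{m-1}\Omega_X^1 \to \dots \to \cI^{m-n}\Omega_X^n\big) \otimes_\CC V.
\]
We claim that $\cK_m^\bullet$ is a resolution of $V'$.
Away from $Y$ this is the Poincar\'e lemma.
At a point of $Y$ we must check that the complex of stalks is exact, and we may take $V = \CC$.
Choose coordinates $(z,w)$ centered at the point, with $Y = \{z_1 = \dots = z_r = 0\}$,
and set $\xi = \sum z_j\,\partial/\partial z_j$.
Expand a closed germ $\alpha \in \cI^{m-a}\Omega_X^a$ as $\sum_\nu \alpha_\nu$,
where $\alpha_\nu$ has total degree $\nu$ in the $z_j$ and $dz_j$.
We have $\alpha_0 = 0$ because $m > a$.
Each $\alpha_\nu$ is closed, so Cartan's formula gives $d\,\iota_\xi\alpha_\nu = \nu\alpha_\nu$.
Hence $\alpha = 0$ if $a = 0$, and otherwise $\alpha = d\beta$ with
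\[
\beta = \iota_\xi \sum_{\nu \ge 1} \frac{\alpha_\nu}{\nu} \in \cI^{m-a+1}\Omega_X^{a-1}.
\]
The sum converges, as we have only divided Taylor coefficients by positive integers.
This proves the claim.

The inclusions $\cK_{m+1}^\bullet \subset \cK_m^\bullet$ therefore give an inverse system
of spectral sequences
\[
E_1^{a,b}(m) = H^b(X,\cI^{m-a} \otimes \cE_a) \ \Rightarrow \ H^{a+b}(X,V'),
\qquad 0 \le a \le n,
\]
with constant abutment, where $\cE_a$ is the holomorphic vector bundle $\Omega_X^a \otimes_\CC V$.
By GAGA, $\cE_a$ is algebraic and the $E_1$-terms can be computed algebraically.
For $b \le s$, Serre duality and \eqref{eq:Ext} give
\[
\varinjlim_m E_1^{a,b}(m)^*
\cong \varinjlim_m \Ext^{n-b}(\cI^{m-a},\cE_a^* \otimes \omega_X)
\cong H^{n-b}(X \setminus Y,\cE_a^* \otimes \omega_X) = 0,
\]
and so $\varprojlim_m E_1^{a,b}(m) = 0$.
Inverse limits are exact on systems of finite-dimensional vector spaces,
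so we may pass to the limit in the spectral sequences.
We obtain $H^i(X,V') = 0$ for $i \le s$.
\end{proof}

\section{Restriction of line bundles}

We now prove Theorem~\ref{th:intro} in the form given in \cite[Theorem~4.2]{dFL19},
which includes the N\'eron--Severi groups.
The two facts on flat metrics used in the proof are classical
(see \cite[Section~1]{Ued83} and \cite[Section~2]{Koi24}), and we include the short arguments.

\begin{theorem}
\label{th:main}
Let $k$ be an algebraically closed field of characteristic zero, and let $Y$ be a smooth closed
subvariety of a smooth projective $k$-variety $X$ of dimension $n$.
\begin{enumerate}
\item
\label{item:inj}
If $\cd(X \setminus Y) \le n-3$, then $\Pic^0(X) \to \Pic^0(Y)$ is an isomorphism of abelian varieties,
and both $\Pic(X) \to \Pic(Y)$ and $\NS(X) \to \NS(Y)$ are injective.
\item
\label{item:coker}
If $\cd(X \setminus Y) \le n-4$, then the last two maps have finite cokernel.
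\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{l:field} below, we may take $k = \CC$.
By GAGA, we need not distinguish between algebraic and holomorphic line bundles.

In case \eqref{item:inj}, Proposition~\ref{prop:Lef} applies with $s = 2$.
Let $\cL$ be a line bundle on $X$ such that $\cL|_Y$ has a nowhere vanishing section $\sigma$.
Since $H^2(X,\CC) \to H^2(Y,\CC)$ is injective, $c_1(\cL) = 0$ in $H^2(X,\CC)$.
The curvature of a Hermitian metric on $\cL$ is therefore exact,
and by the $\partial\bar\partial$-lemma we can rescale the metric to make the curvature zero.
The logarithm of the norm of a holomorphic frame is then locally the real part of a holomorphic function,
so $\cL$ has local holomorphic frames $e$ of norm one.
Any two of these differ by a locally constant factor,
and hence their constant multiples form a local system $V \subset \cL$ of rank one.

Write locally $\sigma = f\,e|_Y$ with $f$ holomorphic, so that $\|\sigma\| = |f|$.
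As $Y$ is compact, the maximum principle shows that $\|\sigma\|$ is constant,
and thus each $f$ is locally constant.
In other words, $\sigma \in H^0(Y,V|_Y)$.
By Proposition~\ref{prop:Lef} in degree $0$, $\sigma$ extends to a section of $V$ on $X$.
A nonzero section of a local system on a connected space vanishes nowhere,
so this section trivializes $\cL$. Hence $\Pic(X) \to \Pic(Y)$ is injective.

The proposition in degree $1$ gives $b_1(X) = b_1(Y)$.
Thus $\Pic^0(X) \to \Pic^0(Y)$ is an injective homomorphism between complex abelian varieties
of the same dimension $b_1/2$, and so it is an isomorphism.
By the snake lemma, the maps on $\Pic$ and on $\NS = \Pic/\Pic^0$ then have
the same kernel and the same cokernel. This proves \eqref{item:inj}.

In case \eqref{item:coker} we can take $s = 3$, so $H^2(X,\CC) \to H^2(Y,\CC)$ is bijective.
This map is defined over $\Q$ and respects the Hodge decompositions, hence so does its inverse.
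By the Lefschetz theorem on $(1,1)$-classes, it identifies $\NS(X)_\Q$ with $\NS(Y)_\Q$.
Since $\NS(Y)$ is finitely generated, the common cokernel is finite.
\end{proof}

\begin{lemma}
\label{l:field}
If Theorem~\ref{th:main} holds over $\CC$, then it holds over every
algebraically closed field of characteristic zero.
\end{lemma}

\begin{proof}
The pair $(X,Y)$ is defined over a countable algebraically closed subfield,
and such a field embeds in $\CC$.
So it is enough to see that an extension $k \subset K$ of algebraically closed fields
affects neither the hypotheses nor the conclusions.

Let $U = X \setminus Y$. Flat base change gives $\cd(U) \le \cd(U_K)$.
The reverse inequality holds because $U_K \to U$ is affine and every quasi-coherent sheaf on $U$
is a direct limit of coherent ones.
By the snake lemma, the conclusions amount to statements about the morphism of Picard varieties
and the homomorphism $\NS(X) \to \NS(Y)$.
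The Picard scheme and its identity component commute with field extension \cite{Kle05},
and its group of components $\NS$ is unchanged since $k$ is algebraically closed.
So these statements hold over $k$ if and only if they hold over $K$.
\end{proof}

Veronese embeddings show that the cokernel in Theorem~\ref{th:main} need not vanish
\cite[Example~4.3]{dFL19}. Nor can $X$ be allowed arbitrary singularities.

\begin{example}
Let $X$ be the projective variety obtained from $\PP^n$, $n \ge 3$, by identifying two points,
and let $Y$ be the image of a hyperplane that misses both. Then $X \setminus Y$ is affine.
The ways of gluing the two fibers of $\cO_{\PP^n}$ give a subgroup $k^* \subset \Pic(X)$
that restricts trivially to $Y$.
As $k^*$ has torsion, this also shows that the auxiliary statement \cite[Corollary~3.4]{dFL19}
needs a hypothesis on $X$ such as normality.
The proof of Theorem~\ref{th:intro} given there applies it only to smooth $X$.
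\end{example}

\end{document}
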